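\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{desiderata}[thm]{Desiderata}
\newtheorem*{motivation}{Motivation}
\newtheorem*{summary}{Summary}

\newcommand{\Dh}{\mathrm{D}^{\mathrm b}_{\mathrm{hol}}}
\newcommand{\Dg}{\mathrm{D}^{\mathrm b}_{\mathrm{geo}}}
\newcommand{\Dc}{\mathrm{D}_{\mathrm c}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\QP}{\mathrm{QP}}
\newcommand{\Erig}{\mathbf{E}_{\mathrm{rig}}}
\newcommand{\EMW}{\mathbf{E}_{\mathrm{MW}}}
\newcommand{\one}{\mathbf{1}}
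\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\exch}{ex}
\DeclareMathOperator*{\colim}{colim}

\title{Motivic arithmetic $\sD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
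\noindent
Over a perfect field of characteristic $p$, we realize motivic sheaves in overholonomic arithmetic $\sD$-modules, compatibly with the six functors, and we prove that the Cisinski--D\'eglise category of constructible modules over rigid cohomology embeds as a full subcategory.
Over a finite field we determine the image, and we show that the embedding is an equivalence in dimension at most one.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Historical background}

Let $k$ be a perfect field of characteristic $p>0$.
Berthelot's rigid cohomology of $k$-varieties has an analytic theory of coefficients and a motivic one.

The analytic theory is that of arithmetic $\sD$-modules (\cite{Ber02}).
Work of Caro, Caro--Tsuzuki and Abe--Caro (\cite{CT12,AC18}) attaches to each quasi-projective $k$-scheme $X$ a triangulated category $\Dh(X)$ of overholonomic complexes of Frobenius type, and links these categories by six functors.
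This is the setting of the $p$-adic theory of weights and of Abe's Langlands correspondence (\cite{Abe18}).

The motivic theory is due to Cisinski and D\'eglise.
They represent rigid cohomology by a commutative ring spectrum $\Erig$ (\cite[\S3.2]{CD12}) and form the category $\Dc(X,\Erig)$ of constructible modules over its pullback to $X$ (\cite[\S17.2]{CD19}).
These categories also have six functors.
By construction, they receive a realization from the category $\DM_{\mathrm c}(X)$ of constructible Beilinson motives, but their definition makes no mention of differential equations on $X$.

This raises the problem of comparing the two theories.
One expects fully faithful functors
\begin{equation}\label{eq:chi}
\chi_X^*:\Dc(X,\Erig)\longrightarrow\Dh(X)
\end{equation}
that commute with the six functors.
The analogous problem has been solved for Betti cohomology (\cite[17.1.7]{CD19}), for de Rham cohomology over smooth schemes (\cite{Dre13}), and for mixed Hodge modules and Nori motives (\cite{Tub}).

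In the $p$-adic case, the relative rigid realization surveyed in \cite{BV25} attaches overconvergent $F$-isocrystals to dualizable motives.
Qin's arithmetic de Rham stack (\cite{Qin26}) carries a six-functor formalism of quasi-coherent sheaves, and Aoki (\cite{Aok26}) has a general method for producing realizations from ring stacks.
To our knowledge, neither the embedding \eqref{eq:chi} nor a realization $\DM_{\mathrm c}(X)\to\Dh(X)$ compatible with the six functors has been constructed.

\subsection*{An approach through constructible isocrystals}

A theorem of Drew and Gallauer (\cite{DG22}) produces a realization in any theory of coefficients that meets two requirements.
Its pullbacks and tensor products must be defined coherently on $\infty$-categories, and certain canonical exchange morphisms must be invertible.
For arithmetic $\sD$-modules, the ordinary pullback $f^+$ is defined by conjugating $f^!$ with duality, after a choice of embeddings, and its coherence is far from evident.

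Our main analytic input is Lazda's overconvergent Riemann--Hilbert correspondence (\cite{Laz23}).
It identifies $\Dh(X)$ with a category of complexes of constructible isocrystals, on which $f^!$ becomes the usual pullback of modules with connection.
We take the \emph{opposite} of that category as a model for $\Dh(X)$, so that the usual pullback represents $f^+$.
Duality then never has to be made coherent.

Three things remain to be done.
First, the known isomorphisms between composites of the six functors need not be the exchange morphisms of our model.
We show that this does not matter: the existence of some isomorphism forces the exchange morphisms to be invertible.
Second, we identify the resulting ring spectrum with $\Erig$, including its $\mathrm E_\infty$-structure.
Third, we prove full faithfulness and compute the image.

\subsection*{Main results}

Coefficient systems are recalled in Definition~\ref{def:cs}.
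Each coefficient system $\cM$ on the $k$-schemes of finite type receives an essentially unique morphism $\rho^*:\SH\to\cM$ from the stable motivic homotopy category.
We write $\rho_*$ for its right adjoint over $\Spec k$.

\begin{desiderata}\label{des}
A solution of the comparison problem is a coefficient system $\cM$ with the following properties.
\begin{enumerate}
\item \textbf{Enhancement:}
For $X$ quasi-projective, the homotopy category of compact objects of $\cM(X)$ is $\Dh(X)$.
On these objects, each of the six functors of $\cM$ is naturally isomorphic to its counterpart for arithmetic $\sD$-modules.
\item \textbf{Rigid cohomology:}
There is an equivalence $\rho_*\one\simeq\Erig$ of commutative algebras in $\SH(k)$.
\item \textbf{Full faithfulness:}
For each $k$-scheme $X$ of finite type, the induced functor
\[
\chi^*_X:\Mod_{\Erig}(\SH(X))\longrightarrow\cM(X)
\]
is fully faithful.
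\item \textbf{Six functors:}
On quasi-projective schemes, both functors in the sequence
\[
\DM_{\mathrm c}(X)\longrightarrow\Dc(X,\Erig)\xrightarrow{\ \chi_X^*\ }\Dh(X)
\]
commute with the six functors.
\end{enumerate}
\end{desiderata}

\begin{thm}\label{thm:A}
There is a coefficient system satisfying Desiderata~\ref{des}.
\end{thm}

\begin{proof}
Combine Proposition~\ref{prop:extend} with Theorems~\ref{thm:spectrum}, \ref{thm:ff} and~\ref{thm:six}.
\end{proof}

Let $K_Y$ denote the constant object of $\Dh(Y)$.
A simple holonomic module on $X$ is \emph{of geometric origin} if it is a constituent of a cohomology module of $\pi_+K_Y$, for some projective morphism $\pi:Y\to X$ with $Y$ smooth over $k$.

\begin{thm}\label{thm:B}
Let $k$ be finite and let $X$ be quasi-projective.
\begin{enumerate}
\item The image of \eqref{eq:chi} consists of the complexes whose cohomology modules have only constituents of geometric origin.
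In particular, the holonomic t-structure restricts to $\Dc(X,\Erig)$.
\item If $\dim X\leq1$, then \eqref{eq:chi} is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
See Proposition~\ref{prop:image} and Theorem~\ref{thm:curves}.
\end{proof}

Thus, on a curve over a finite field, the whole category $\Dh(X)$ can be rebuilt from motives and the Monsky--Washnitzer complexes of smooth affine schemes.

\subsection*{Remaining questions}

We do not prove that \eqref{eq:chi} is an equivalence in higher dimension over finite fields.
Theorem~\ref{thm:curves} reduces this to the conjecture that lisse $\ell$-adic sheaves come from geometry.
Over $\overline{\mathbb F}_p$, essential surjectivity already fails for elliptic curves (Remark~\ref{rmk:fail}).

\subsection*{Notation and conventions}

\noindent\textbf{Base rings:}
We fix a complete discrete valuation ring $\cV$ with perfect residue field $k$ and fraction field $K$ of characteristic zero.
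As in \cite{Abe18,Laz23}, we fix a power $q$ of $p$ and assume that the $q$-power Frobenius of $k$ lifts to an automorphism $\sigma$ of $\cV$.
When $k$ is finite, we take $q=\#k$ and $\sigma=\mathrm{id}$.

\smallskip
\noindent\textbf{Schemes:}
$\Sch$ is the category of $k$-schemes of finite type, and $\QP$ is the full subcategory of quasi-projective ones.

\smallskip
\noindent\textbf{$\infty$-Categories:}
We follow \cite{HA}.
In a stable symmetric monoidal $\infty$-category, $\map$ denotes the mapping spectrum and $\End(\one)$ the $\mathrm E_\infty$-ring of endomorphisms of the unit.
The functor $\End(\one)$ is right adjoint to $R\mapsto\Perf(R)$ on idempotent-complete categories, and duality identifies $\Perf(R)$ naturally with its opposite.
Hence $\End(\one)$ does not change on passing to opposite categories.

\smallskip
\noindent\textbf{Motives:}
$\DM(X)$ is the $\infty$-category of Beilinson motives, that is, of modules in $\SH(X)$ over the Beilinson spectrum (\cite[\S14.2]{CD19}).
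The subscript $\mathrm c$ denotes the homotopy category of compact objects.

\section{Arithmetic $\sD$-modules and constructible isocrystals}
\setcounter{thm}{-1}

\begin{notation}
For $X\in\QP$, we let $\Dh(X)$ be the category $\Dh(X/K)$ of \cite[\S1.1]{Abe18}, and $\Hol(X)$ the heart of its holonomic t-structure.
This t-structure is bounded and the objects of $\Hol(X)$ have finite length.
Each simple object admits a Frobenius structure for some power of Frobenius.
No such structure is part of the data, so Tate twists are trivial.
\end{notation}

\begin{motivation}
We state the two results from $p$-adic cohomology on which Theorem~\ref{thm:A} rests.
In both, the sign $\simeq$ between functors means only that some natural isomorphism exists.
We will use no compatibility among these isomorphisms.
\end{motivation}

\begin{thm}[Caro, Caro--Tsuzuki, Abe--Caro, Abe]\label{thm:hol}
The categories $\Dh(X)$ are closed symmetric monoidal, with unit $K_X$.
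Each morphism $f$ of $\QP$ gives adjoint pairs of triangulated functors $f^+\dashv f_+$ and $f_!\dashv f^!$, compatible with composition, and $f^+$ is monoidal.
Moreover:
\begin{enumerate}
\item One has $f_!\simeq f_+$ for $f$ proper, and $f^!\simeq f^+[2d]$ for $f$ smooth of relative dimension $d$.
\item There are involutive anti-equivalences $\DD$ exchanging $f^+$ with $f^!$ and $f_+$ with $f_!$.
One has $\mathcal Hom(A,B)\simeq\DD(A\otimes\DD B)$ and $\DD K_{\Spec k}\simeq K_{\Spec k}$.
\item For each Cartesian square
\begin{equation}\label{eq:square}
\begin{tikzcd}
X'\ar[r,"g'"]\ar[d,"f'"']&X\ar[d,"f"]\\
Y'\ar[r,"g"']&Y
\end{tikzcd}
\end{equation}
one has $f^+g_!\simeq g'_!f'^+$ and, dually, $f^!g_+\simeq g'_+f'^!$.
\item If $g$ is an immersion, then $g_+$ is fully faithful.
If $i$ is a closed immersion with open complement $j$, then each object $A$ lies in a distinguished triangle $j_!j^+A\to A\to i_+i^+A\to$.
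\item The pullbacks to the closed points of $X$ are jointly conservative.
\item If $X$ is reduced, then each object of $\Hol(X)$ comes from an overconvergent isocrystal on some smooth dense open subscheme.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[\S1.1, \S1.3, \S1.5]{Abe18} and \cite[\S1]{AC18}.
\end{proof}

\begin{defn}
A \emph{frame} $(X,\fP)$ is an immersion of $X\in\QP$ into a smooth proper formal $\cV$-scheme $\fP$.
A morphism of frames $(f,u):(X',\fP')\to(X,\fP)$ is a commutative square.

The \emph{tube} $\tube X_\fP$ is a locally closed subset of the adic generic fibre $\fP_K$.
We equip it with the restrictions $\cO$ and $\sD$ of the structure sheaf and of the sheaf of differential operators of finite order.
Following \cite{Laz23}, we let $\mathrm D^{\mathrm b}_{\mathrm{cons},F}(X,\fP)$ be the full subcategory of the derived category of $\sD$-modules on $\tube X_\fP$ spanned by the bounded complexes whose cohomology sheaves are constructible isocrystals of Frobenius type.
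\end{defn}

\begin{thm}[Lazda]\label{thm:RH}
\leavevmode
\begin{enumerate}
\item The categories $\mathrm D^{\mathrm b}_{\mathrm{cons},F}(X,\fP)$ contain $\cO$, and are stable under $\otimes_\cO$ and under the pullbacks $u^*$ along morphisms of frames $(f,u)$.
If $f$ is an isomorphism, then $u^*$ is an equivalence.
\item There are triangulated equivalences $\mathrm{RH}:\Dh(X)\to\mathrm D^{\mathrm b}_{\mathrm{cons},F}(X,\fP)$ such that
\[
\mathrm{RH}\circ f^!\simeq u^*\circ\mathrm{RH}
\qquad\text{and}\qquad
\mathrm{RH}(A\mathbin{\widetilde\otimes}B)\simeq\mathrm{RH}(A)\otimes_\cO\mathrm{RH}(B),
\]
where $A\mathbin{\widetilde\otimes}B=\DD(\DD A\otimes\DD B)$ is the tensor product that commutes with $f^!$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[\S3, \S8, \S9]{Laz23}, where $\mathrm{RH}$ is denoted by $\mathrm{sp}^!$.
The last assertion of (1) for arbitrary $u$ follows from the case of a projection.
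Indeed, the graph of $u$ is a section of $\fP'\times\fP\to\fP'$, and $u$ is its composite with the other projection.
\end{proof}

\section{Enhancement}
\setcounter{thm}{-1}

\begin{notation}
In this section, $\mathrm{Cat}^{\otimes}$ is the $\infty$-category of small stable symmetric monoidal $\infty$-categories and exact symmetric monoidal functors.
\end{notation}

\begin{motivation}
Modules with connection are visibly functorial in the frame.
Classically, two frames of the same scheme are compared through their product.
We check that this device removes the choice of frame together with all higher coherences.
\end{motivation}

\begin{summary}\leavevmode
\begin{itemize}
\item Lemma~\ref{lem:frames} descends functors from frames to schemes.
\item Proposition~\ref{prop:C} constructs the enhancement $\cC$ of $\Dh$.
\item Lemma~\ref{lem:end} computes the endomorphisms of the unit.
\end{itemize}
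\end{summary}

\begin{lemma}\label{lem:frames}
Let $\tau:\cF\to\mathcal S$ be one of the following forgetful functors:
\begin{itemize}
\item from frames to $\QP$; or
\item from immersions of smooth affine $\cV$-schemes into smooth projective $\cV$-schemes to smooth affine $\cV$-schemes.
\end{itemize}
Let $\mathcal Z$ be a complete $\infty$-category.
Then $\tau^*:\mathrm{Fun}(\mathcal S\op,\mathcal Z)\to\mathrm{Fun}(\cF\op,\mathcal Z)$ is fully faithful.
Its image consists of the functors that invert each morphism inverted by $\tau$.
\end{lemma}

\begin{proof}
The two cases are identical, and we use the notation of the first.
Let $G:\cF\op\to\mathcal Z$ invert the morphisms inverted by $\tau$, and let $a_0=(X,\fP)$.
The right Kan extension $\tau_*G$ takes the value $\lim_{(\cF_{/X})\op}G$ at $X$.
Here $\cF_{/X}$ is the category of frames $(U,\fQ)$ equipped with a morphism $U\to X$.
We show that the counit $(\tau_*G)(X)\to G(a_0)$ is an equivalence.

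The forgetful functor $L:\cF_{/a_0}\to\cF_{/X}$ has a right adjoint $R$, given by $(U,\fQ)\mapsto(U,\fQ\times\fP)$.
The counit $LR\to\mathrm{id}$ is the first projection.
It is inverted by $G$, so the vertical arrows in the commutative square
\[
\begin{tikzcd}
\lim G\ar[r]\ar[d]&G(a_0)\ar[d]\\
\lim GLR\ar[r]&G(X,\fP\times\fP)
\end{tikzcd}
\]
are equivalences.
A right adjoint is cofinal and $\cF_{/a_0}$ has a final object, so $\lim GLR\simeq G(a_0)$.
Under this equivalence, the bottom arrow is induced by the second projection, and is therefore an equivalence.
So the top arrow is one too.

Since $\tau$ is essentially surjective, $\tau^*$ is conservative.
The triangle identity now shows that the unit $\mathrm{id}\to\tau_*\tau^*$ is also an equivalence.
\end{proof}

\begin{prop}\label{prop:C}
There is a functor $\cC:\QP\op\to\mathrm{Cat}^\otimes$, together with triangulated equivalences between $\Dh(X)$ and the homotopy category of $\cC(X)$, under which $f^+$ and $\otimes$ are isomorphic to the pullback $f^*$ and the tensor product of $\cC$.
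\end{prop}

\begin{proof}
Attach to a frame the symmetric monoidal category of bounded above complexes of $\cO$-flat $\sD$-modules on its tube.
This is pseudofunctorial in the frame, and both tensor products and pullbacks preserve quasi-isomorphisms of such complexes.
Inverting quasi-isomorphisms gives a functor with values in symmetric monoidal $\infty$-categories (\cite[\S4.1.7]{HA}).
Each $\sD$-module is a quotient of a sum of extensions by zero of restrictions of $\sD$ to open subsets, and these are $\cO$-flat.
So the values of this functor are the bounded above derived $\infty$-categories.

By Theorem~\ref{thm:RH}(1), the full subcategories corresponding to $\mathrm D^{\mathrm b}_{\mathrm{cons},F}$ form a subfunctor to which Lemma~\ref{lem:frames} applies.
It descends to a functor $\cI:\QP\op\to\mathrm{Cat}^\otimes$.
Set
\[
\cC(X):=\cI(X)\op.
\]
By Theorems~\ref{thm:hol}(2) and~\ref{thm:RH}(2), the equivalences $\mathrm{RH}\circ\DD$ have the required properties.
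\end{proof}

\begin{rmk}\label{rmk:adj}
An exact functor of stable $\infty$-categories has an adjoint as soon as the induced triangulated functor has one, because equivalences of mapping spectra are detected on homotopy groups.
Hence each $f^*$ has a right adjoint $f_*\simeq f_+$, and each $\cC(X)$ is closed.
If $f$ is smooth of relative dimension $d$, then $f^*$ also has a left adjoint $f_\sharp\simeq f_![2d]$.
Finally, $\cC(X)$ is idempotent complete, since it has a bounded t-structure.
\end{rmk}

\begin{ex}\label{ex:points}
A finite \'etale $k$-algebra $A$ lifts functorially to a finite \'etale $\cV$-algebra $\widetilde A$, and this lift provides a frame.
Using duality of perfect complexes, we see that the restriction of $\cC$ to finite \'etale $k$-schemes is the functor $\Spec A\mapsto\Perf(\widetilde A\otimes_\cV K)$.
Its pullbacks are given by extension of scalars.
\end{ex}

\begin{lemma}\label{lem:end}
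There is an equivalence of $\mathrm E_\infty$-rings $\End_{\cC(X)}(\one)\simeq\mathrm R\Gamma(\tube X_\fP,\Omega^\bullet)$, natural in the frame $(X,\fP)$.
\end{lemma}

\begin{proof}
We may replace $\cC$ by $\cI$.
The de Rham functor
\[
\mathrm{DR}(M)=\mathrm R\Gamma(\tube X_\fP,M\otimes_\cO\Omega^\bullet)
\]
is exact and lax symmetric monoidal.
Among exact lax symmetric monoidal functors to spectra, $\map(\one,-)$ is initial (\cite[\S6]{Nik16}).
This gives a lax monoidal transformation $\map(\one,-)\to\mathrm{DR}$.
By the Yoneda lemma, its underlying transformation is determined by the fact that it sends $\mathrm{id}_\cO$ to $1$.
It is therefore the equivalence given by the Spencer resolution of $\cO$.

Pullback of forms defines lax monoidal transformations $\mathrm{DR}\to\mathrm{DR}\circ u^*$ on the level of complexes of sheaves, compatibly with composition.
Morphisms out of an initial object are unique up to a contractible space of choices, so our equivalence is natural in the frame.
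Evaluate it at $\one$.
\end{proof}

\section{Coefficient systems}
\setcounter{thm}{-1}

\begin{notation}
For a Cartesian square \eqref{eq:square}, we write
\[
\exch(f,g):f^*g_*\to g'_*f'^*
\]
for the exchange morphism in $\cC$.
If $f$ is smooth, passing to left adjoints gives
\[
\exch_\sharp(f,g):f'_\sharp g'^*\to g^*f_\sharp,
\]
and one of these morphisms is an equivalence if and only if the other is.
Both are compatible with pasting of squares.
\end{notation}

\begin{motivation}
Theorem~\ref{thm:hol} says that the source and target of $\exch(f,g)$ are isomorphic if $f$ is smooth or $g$ is proper.
We need to know that this particular morphism is invertible.
For immersions, that is a question about supports, and the general case reduces to immersions and finite field extensions.
\end{motivation}

\begin{summary}\leavevmode
\begin{itemize}
\item Lemma~\ref{lem:supports} and Proposition~\ref{prop:bc} treat the exchange morphisms.
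\item Proposition~\ref{prop:cs} verifies the remaining axioms on $\QP$.
\item Proposition~\ref{prop:extend} passes to all schemes of finite type.
\end{itemize}
\end{summary}

\begin{defn}[{\cite[1.4.1]{Ayo07}, \cite[\S5]{Dre18}, \cite[\S7]{DG22}}]\label{def:cs}
Let $\mathcal S$ be $\Sch$ or $\QP$.
A \emph{coefficient system} on $\mathcal S$ is a contravariant functor $\cM$ to presentably symmetric monoidal stable $\infty$-categories and cocontinuous symmetric monoidal functors, subject to the following axioms.
\begin{enumerate}
\item \textbf{Smooth base change:}
For $f$ smooth, $f^*$ has a left adjoint $f_\sharp$, and $\exch_\sharp(f,g)$ is an equivalence for all $g$.
\item \textbf{Projection formula:}
For $f$ smooth, the canonical morphism $f_\sharp(M\otimes f^*N)\to f_\sharp M\otimes N$ is an equivalence.
\item \textbf{Localization:}
One has $\cM(\varnothing)=0$.
For a closed immersion $i$ with open complement $j$, the functor $i_*$ is fully faithful and the pair $(i^*,j^*)$ is conservative.
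\item \textbf{Homotopy invariance:}
For the projection $a:\mathbb A^1_X\to X$, the counit $a_\sharp a^*\to\mathrm{id}$ is an equivalence.
\item \textbf{Stability:}
If $s$ is the zero section of $a$, then $a_\sharp s_*$ is an equivalence.
\end{enumerate}
A \emph{morphism} of coefficient systems is a natural transformation whose exchange morphisms with the functors $f_\sharp$ are equivalences.
\end{defn}

A coefficient system on $\Sch$ has six functors.
If $f=\bar fj$ with $j$ an open immersion and $\bar f$ proper, then $f_!\simeq\bar f_*j_\sharp$.
Morphisms of coefficient systems commute with $f_!$, and their exchange morphisms with proper pushforwards are equivalences (\cite{Ayo07}, \cite[2.4.50, 2.4.53]{CD19}).

\begin{lemma}\label{lem:supports}
Suppose that $f$ is smooth or that $g$ is proper.
Then $\exch(f,g)$ is an equivalence in each of the following cases:
\begin{enumerate}
\item $g$ is an immersion;
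\item $f$ is a closed immersion.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:hol}(1) and (3), the objects $f^*g_*N$ and $g'_*f'^*N$ are isomorphic for each $N\in\cC(Y')$.

In Case (1), it follows that both lie in the image of $g'_*$.
Since $g'_*$ is fully faithful, it suffices to check that $g'^*\exch(f,g)$ is an equivalence.
Its composite with the counit of $g'$ is $f'^*$ applied to the counit of $g$, and both counits are equivalences.

In Case (2), let $j'$ be the open complement of $f'$.
Each $N$ is an extension of an object $f'_*N_1$ by an object $j'_\sharp N_0$, so we may treat these separately.
On $j'_\sharp N_0$, the target of $\exch(f,g)$ vanishes, and hence so does the source.
On $f'_*N_1$, the composite
\[
f^*f_*g'_*N_1\simeq f^*g_*f'_*N_1\longrightarrow g'_*f'^*f'_*N_1\longrightarrow g'_*N_1
\]
is the counit of $f$, and the last arrow comes from the counit of $f'$.
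Again both counits are equivalences.
\end{proof}

\begin{prop}\label{prop:bc}
The functor $\cC$ satisfies smooth base change and the projection formula.
\end{prop}

\begin{proof}
Let $f:X\to Y$ be smooth.
If $g$ is an immersion, base change holds by Lemma~\ref{lem:supports}(1).

Suppose next that $Y$ and $Y'$ are spectra of finite extensions of $k$.
Let $x$ be the inclusion of a closed point of $X$.
Then $\exch(fx,g)$ is the composite of $x^*\exch(f,g)$ with a component of $\exch(x,g')$.
The latter is an equivalence by Lemma~\ref{lem:supports}(2), since $g'$ is proper.
The morphism $\exch(fx,g)$ comes from a Cartesian square of finite \'etale $k$-schemes.
By Example~\ref{ex:points}, it is the usual base change equivalence for restriction of scalars.
So $x^*\exch(f,g)$ is an equivalence for all $x$, and Theorem~\ref{thm:hol}(5) applies.

Now let $g$ be arbitrary, and let $y'$ be the inclusion of a closed point of $Y'$.
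The morphism $gy'$ is a finite field extension followed by a closed immersion.
By the two cases just treated, $\exch_\sharp(f,gy')$ and $\exch_\sharp(f',y')$ are equivalences.
Hence $y'^*\exch_\sharp(f,g)$ is an equivalence for all $y'$, and base change follows.

The projection formula can be checked at each closed point $y$ of $Y$.
By base change, we may then replace $Y$ by $y$.
In that case $N$ is a finite sum of shifts of $\one$, for which the assertion is trivial.
\end{proof}

\begin{prop}\label{prop:cs}
The functor $\cM:=\mathrm{Ind}(\cC)$ is a coefficient system on $\QP$.
\end{prop}

\begin{proof}
We first work in $\cC$.
The properties in the localization axiom depend only on the isomorphism classes of the functors involved, so they follow from Theorem~\ref{thm:hol}(4).
Applying $i^*$ and $j^*$, we see that the canonical sequence $j_\sharp j^*\to\mathrm{id}\to i_*i^*$ is a fibre sequence.
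Stability holds because $a_\sharp s_*\simeq a_!s_![2]\simeq[2]$.

By Proposition~\ref{prop:bc}, it suffices to check homotopy invariance on the unit over $\Spec k$.
There $\map(-,\one)$ is conservative.
By Lemma~\ref{lem:end}, it takes the counit to the unit morphism $K\to\mathrm R\Gamma_{\mathrm{rig}}(\mathbb A^1_k)$, which is an equivalence.

Adjunctions, natural equivalences and fibre sequences of functors all extend to ind-completions, so $\cM$ inherits the axioms.
\end{proof}

\begin{prop}\label{prop:extend}
The right Kan extension of $\cM$ to $\Sch$, again denoted by $\cM$, is a coefficient system.
It satisfies Desideratum~\ref{des}(1).
\end{prop}

\begin{proof}
By definition, $\cM(Y)=\lim\cM(T)$, where $T$ runs through $\QP_{/Y}$.
Call $f:X\to Y$ \emph{admissible} if $X_T=X\times_YT$ is quasi-projective for each such $T$.
Immersions and the projections $\mathbb A^1_Y\to Y$ are admissible.
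So is each morphism with affine source, because $X_T$ is a subscheme of $X\times_kT$.

For $f$ admissible, the functor $T\mapsto X_T$ from $\QP_{/Y}$ to $\QP_{/X}$ is a right adjoint, hence cofinal.
So $f^*$ is the limit of the functors $\cM(T)\to\cM(X_T)$.
If $f$ is smooth, these have left adjoints that commute with the transition functors.
If $f$ is a closed immersion, the same is true of their right adjoints, by Lemma~\ref{lem:supports}(1).
It follows from \cite[4.7.4.18]{HA} that $f_\sharp$, respectively $f_*$, exists and is computed termwise.
This gives Axioms (3), (4) and (5), as well as Axioms (1) and (2) for admissible $f$.

Let $f:X\to Y$ be any smooth morphism, and let $u:U\to X$ run through an affine open cover.
The functors $u^*$ are jointly conservative by localization.
Both $u^*$ and $(fu)^*$ preserve limits, since they have left adjoints.
Hence $f^*$ preserves limits, and $f_\sharp$ exists.
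The objects $u_\sharp N$ generate $\cM(X)$ under colimits.
On these objects, Axioms (1) and (2) for $f$ follow from the same axioms for $u$ and $fu$.

For $X\in\QP$, the compact objects of $\cM(X)$ form $\cC(X)$, by Remark~\ref{rmk:adj}.
Proposition~\ref{prop:C} and that remark identify $f^*$, $f_*$, $\otimes$ and $\mathcal Hom$ with their counterparts.
A projective compactification $f=\bar fj$ gives $\bar f_*j_\sharp\simeq\bar f_+j_!$.
This identifies the two functors $f_!$, and therefore also their right adjoints.
\end{proof}

\section{Realization and the rigid cohomology spectrum}
\setcounter{thm}{-1}

\begin{notation}\label{not:MW}
Let $\iota:\Spec k\to\Spec\cV$ be the closed point.
For $S=\Spec k$ or $\Spec\cV$, let $\Omega^\infty$ be the functor from $\SH(S)$ to presheaves of spectra on smooth affine $S$-schemes, and let $\Sigma^\infty$ be its symmetric monoidal left adjoint.

For a commutative algebra $A$ in $\SH(S)$, homotopy classes of morphisms $\beta:\one(1)\to A$ correspond to reduced classes of cohomological degree one in $(\Omega^\infty A)(\mathbb G_m)$.
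We call $\beta$ a \emph{periodicity class} if multiplication by $\beta$ is an equivalence $A(1)\to A$.

In \cite[\S2.1, \S3.2]{CD12}, Cisinski and D\'eglise construct a commutative algebra $\EMW$ over $\cV$ such that $\Omega^\infty\EMW$ is the presheaf of Monsky--Washnitzer algebras
\[
\Spec R\longmapsto\Omega^\bullet_{R/\cV}\otimes_RR^\dagger[1/p].
\]
The class of $\mathrm d\log t$ is a periodicity class.
They define $\Erig:=\iota^*\EMW$.
It is an algebra over the Beilinson spectrum (\cite[\S17.2]{CD19}).
\end{notation}

\begin{motivation}
The realization in $\cM$ factors through the modules over a ring spectrum $\mathbf E$ that represents rigid cohomology.
To identify these with $\Erig$-modules, an isomorphism of cohomology groups is not enough.
We need an equivalence of $\mathrm E_\infty$-rings.
\end{motivation}

\begin{summary}\leavevmode
\begin{itemize}
\item Definition~\ref{def:chi} introduces $\mathbf E$ and the comparison functor.
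\item Lemma~\ref{lem:good} collects the formal properties of that functor.
\item Theorem~\ref{thm:spectrum} identifies $\mathbf E$ with $\Erig$.
\end{itemize}
\end{summary}

\begin{defn}\label{def:chi}
By the main theorem of \cite{DG22}, $\SH$ is the initial coefficient system on $\Sch$.
Let $\rho^*:\SH\to\cM$ be the resulting morphism, and let $\mathbf E:=\rho_*\one$, a commutative algebra in $\SH(k)$.
Set
\[
\cN(X):=\Mod_{\mathbf E}(\SH(X))=\SH(X)\otimes_{\SH(k)}\Mod_{\mathbf E}(\SH(k)).
\]
By \cite[Theorem~8.10]{Dre18}, $\cN$ is a coefficient system, and the free module functor $\SH\to\cN$ is a morphism of coefficient systems.

The counit $\rho^*\mathbf E\to\one$ factors the functor $\SH(k)\to\cM(k)$ through $\cN(k)$ (\cite[Lemma~4.11]{Dre18}).
The universal property of the relative tensor product then factors $\rho^*$ through a natural transformation
\[
\chi^*:\cN\longrightarrow\cM.
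\]
Its exchange morphisms with the functors $f_\sharp$ are equivalences on free modules, which generate under colimits.
So $\chi^*$ is a morphism of coefficient systems.
We write $\chi_*$ for its right adjoint, and we call $M\in\cN(X)$ \emph{good} if the unit $M\to\chi_*\chi^*M$ is an equivalence.
\end{defn}

\begin{lemma}\label{lem:good}
\leavevmode
\begin{enumerate}
\item Good objects are stable under colimits, shifts, Tate twists, smooth pullbacks and proper pushforwards.
Goodness can be checked on an open cover.
\item If $Y$ is smooth over $k$, then the unit of $\cN(Y)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with Claim (1).
The category $\cN(X)$ is compactly generated by the objects $f_\sharp\one(n)$, where $f:U\to X$ is smooth and $U$ is affine.
Their images in $\cM(X)$ are compact, since $\one\in\cM(U)$ is compact and $f^*$ is cocontinuous.
Hence $\chi_*$ preserves colimits.
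It commutes with shifts and twists because these are invertible.

For $f$ smooth, $\chi^*$ commutes with $f_\sharp$, so $\chi_*$ commutes with $f^*$.
For $f$ proper, both $\chi^*$ and $\chi_*$ commute with $f_*$.
These are the exchange equivalences, so they identify the unit at $f^*M$, respectively $f_*M$, with the image of the unit at $M$.
This proves the remaining assertions of Claim (1).

For Claim (2), we may now assume that $Y=\Spec k$.
The module $\chi_*\one$ is $\rho_*\one=\mathbf E$.
The unit $\mathbf E\to\chi_*\one$ is $\mathbf E$-linear and preserves $1$, so it is an equivalence.
\end{proof}

The next lemma is a form of the passage from cohomology theories to ring spectra that is used in \cite[\S2.1]{CD12} and \cite{Ayo23}.

\begin{lemma}\label{lem:periodic}
Let $A$ and $B$ be commutative algebras in $\SH(S)$ with periodicity classes.
Each equivalence $\Omega^\infty A\simeq\Omega^\infty B$ of presheaves of $\mathrm E_\infty$-rings that matches these classes induces an equivalence $A\simeq B$ of commutative algebras.
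\end{lemma}

\begin{proof}
Let $\beta$ be the periodicity class of $A$.
It lifts canonically to the commutative algebra $A_0:=\Sigma^\infty\Omega^\infty A$.
The localization $A_0[\beta^{-1}]$ depends only on the pair $(\Omega^\infty A,\beta)$.
It therefore suffices to show that the counit $A_0\to A$ induces an equivalence $A_0[\beta^{-1}]\to A$.

Like each motivic spectrum, $A$ is the colimit of its levels:
\[
A\simeq\colim_n\ \bigl(\Sigma^\infty\Omega^\infty(A(n))\bigr)(-n).
\]
The equivalences $\beta^n:A(n)\to A$ identify the $n$th term with $A_0(-n)$, and the transition morphisms with multiplication by $\beta$.
Thus the morphism of $A_0$-modules $A_0\to A$ induces an equivalence on $\beta$-telescopes.
A module and its $\beta$-telescope have the same localization, and $A$ is already local.
The assertion follows.
\end{proof}

\begin{thm}\label{thm:spectrum}
There is an equivalence of commutative algebras $\mathbf E\simeq\Erig$.
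\end{thm}

\begin{proof}
The presheaf of $\mathrm E_\infty$-rings $\Omega^\infty\iota_*\mathbf E$ sends a smooth affine $\cV$-scheme $\cX$, with special fibre $X$, to $\End_{\cN(X)}(\one)$.
By Lemma~\ref{lem:good}(2), $\chi^*$ identifies it with the presheaf $\cX\mapsto\End_{\cC(X)}(\one)$.

Write $\cX=\Spec R$, and let $\cX^\dagger$ be the associated dagger affinoid, viewed as a germ in $\cX_K^{\mathrm{an}}$.
Choose an immersion of $\cX$ into a smooth projective $\cV$-scheme, with formal completion $\fP$.
It induces a morphism of germs $\cX^\dagger\to\tube X_\fP$.
We obtain morphisms of $\mathrm E_\infty$-rings
\[
\End_{\cC(X)}(\one)
\simeq\mathrm R\Gamma(\tube X_\fP,\Omega^\bullet)
\longrightarrow\mathrm R\Gamma(\cX^\dagger,\Omega^\bullet)
\longleftarrow\Omega^\bullet_{R/\cV}\otimes_RR^\dagger[1/p].
\]
The first equivalence is Lemma~\ref{lem:end}.
The two arrows are equivalences, by Berthelot's comparison of rigid and Monsky--Washnitzer cohomology (\cite[1.10]{Ber97}).
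All three are natural in the immersion, and the two outer terms depend only on $\cX$.
By the second case of Lemma~\ref{lem:frames}, they descend to an equivalence
\[
\Omega^\infty\iota_*\mathbf E\simeq\Omega^\infty\EMW.
\]

Let $\beta$ be the class that corresponds to $\mathrm d\log t$.
By adjunction, it is a nonzero morphism $\rho^*(\one(1))\to\one$ in $\cM(k)$, which is the derived category of $K$.
Its source is invertible, hence a shift of $K$, so this morphism is an equivalence.
Applying $\iota_*\rho_*$ shows that $\beta$ is a periodicity class for $\iota_*\mathbf E$.
Lemma~\ref{lem:periodic} now gives $\iota_*\mathbf E\simeq\EMW$.
Since $\iota_*$ is fully faithful, $\mathbf E\simeq\iota^*\iota_*\mathbf E\simeq\Erig$.
\end{proof}

\section{Full faithfulness and the six functors}
\setcounter{thm}{-1}

\begin{notation}
We identify $\mathbf E$ with $\Erig$, so that $\Dc(X,\Erig)$ is the homotopy category of compact objects of $\cN(X)$.
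For $X\in\QP$, we let $\Dg(X)\subseteq\Dh(X)$ be the thick subcategory generated by the objects $\pi_+K_Y$, where $\pi:Y\to X$ is projective and $Y$ is smooth over $k$.
\end{notation}

\begin{motivation}
Alterations reduce full faithfulness to the cohomology of smooth schemes, where it holds by the definition of $\mathbf E$.
This follows the pattern of the Betti case in \cite[\S17.1]{CD19}.
Compatibility with right adjoints then amounts to the stability of the image, which can be checked with the duality functor of $\Dh$.
\end{motivation}

\begin{thm}\label{thm:ff}
The functor $\chi^*_X:\cN(X)\to\cM(X)$ is fully faithful for each $X\in\Sch$.
For $X\in\QP$, it restricts to an equivalence $\Dc(X,\Erig)\simeq\Dg(X)$.
\end{thm}

\begin{proof}
We must show that each object is good.
By Lemma~\ref{lem:good}(1), we may assume that $X\in\QP$.

By \cite[4.4.3, 15.2.3]{CD19}, which rests on de Jong's alterations, $\DM_{\mathrm c}(X)$ is the thick subcategory generated by the objects $\pi_*\one(n)$, where $\pi:Y\to X$ is projective, $Y$ is regular and $n\in\mathbb Z$.
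Since $k$ is perfect, each such $Y$ is smooth.
The free module functor $\DM\to\cN$ commutes with proper pushforwards and carries compact generators to compact generators.
Hence the objects $\pi_*\one(n)$ compactly generate $\cN(X)$.
They are good by Lemma~\ref{lem:good}, and therefore every object is good.

We have $\chi^*\pi_*\one(n)\simeq\pi_+K_Y$, since $\rho^*(\one(1))\simeq\one$.
The image of an idempotent-complete triangulated category under a fully faithful triangulated functor is thick.
So the image of $\Dc(X,\Erig)$ is $\Dg(X)$.
\end{proof}

\begin{thm}\label{thm:six}
On $\QP$, the functors $\DM_{\mathrm c}(X)\to\Dc(X,\Erig)$ and $\chi^*_X:\Dc(X,\Erig)\to\Dh(X)$ commute with the six functors.
\end{thm}

\begin{proof}
For the first functor, see \cite[4.4.25, \S17.2]{CD19}.

As a morphism of coefficient systems, $\chi^*$ commutes with $f^*$, $f_!$ and $\otimes$.
So $\Dg$ is stable under $f^+$, $f_!$ and $\otimes$.
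It is also stable under $\DD$: if $\pi:Y\to X$ is projective and $Y$ is smooth of pure dimension $d$, then Theorem~\ref{thm:hol}(1) and (2) give
\[
\DD\pi_+K_Y\simeq\pi_+K_Y[2d].
\]
By Theorem~\ref{thm:hol}(2), $\Dg$ is therefore stable under $f_+$, $f^!$ and $\mathcal Hom$.

Let $R$ be one of the functors $f_*$, $f^!$ or $\mathcal Hom(A,-)$ of $\cN$, with $A$ compact, and let $R'$ be the corresponding functor of $\cM$.
Since $\chi^*$ commutes with their left adjoints, we have $R\chi_*\simeq\chi_*R'$.
For $M$ compact, the exchange morphism $\chi^*RM\to R'\chi^*M$ is the composite
\[
\chi^*RM\longrightarrow\chi^*R\chi_*\chi^*M\simeq\chi^*\chi_*R'\chi^*M\longrightarrow R'\chi^*M.
\]
The first arrow is an equivalence because $M$ is good.
The last is the counit at an object of $\Dg$.
That object lies in the image of the fully faithful functor $\chi^*$, so the counit is an equivalence as well.
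\end{proof}

\section{Finite fields}
\setcounter{thm}{-1}

\begin{notation}
In this section, $k$ is finite unless stated otherwise.
We fix a prime $\ell\neq p$ and an isomorphism $\Qp\simeq\Ql$.
On a smooth scheme, an overconvergent $\Qp$-$F$-isocrystal and a lisse Weil $\Ql$-sheaf are \emph{companions} if Frobenius has the same characteristic polynomial on both at each closed point.
A \emph{twist} is a tensor product with an object of rank one pulled back from the field of constants.
\end{notation}

\begin{motivation}
The definition of $\Dg(X)$ does not make it closed under subquotients.
Over a finite field, closure follows from the theory of weights.
Companions then turn essential surjectivity into a question about $\ell$-adic sheaves, which Lafforgue's work answers for curves.
The transfer of geometric origin along companions is a standard argument, and we include it for completeness.
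\end{motivation}

\begin{summary}\leavevmode
\begin{itemize}
\item Proposition~\ref{prop:image} describes $\Dg(X)$ by its simple objects.
\item Theorem~\ref{thm:curves} proves essential surjectivity for curves.
\item Remark~\ref{rmk:fail} shows that some hypothesis on $k$ is needed.
\end{itemize}
\end{summary}

\begin{prop}\label{prop:image}
An object of $\Dh(X)$ lies in $\Dg(X)$ if and only if all constituents of its cohomology modules are of geometric origin.
\end{prop}

\begin{proof}
The objects that satisfy the condition form a thick subcategory containing the generators $\pi_+K_Y$.
This proves one implication.

With its natural Frobenius structure, $\pi_+K_Y$ is pure (\cite[\S4.1]{AC18}).
By \cite[4.3.1, 4.3.6]{AC18}, a pure complex becomes a finite sum of shifts of simple modules once its Frobenius structure is forgotten.
Each simple module of geometric origin is therefore a summand of a shift of a generator.
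It lies in $\Dg(X)$, and the other implication follows.
\end{proof}

\begin{defn}
For $d\geq0$, let $(\mathrm G_d)$ be the following statement.
Let $U$ be a smooth connected $k$-scheme of dimension at most $d$, and let $L$ be an irreducible lisse $\Ql$-sheaf on $U$ whose determinant has finite order.
Then there are a dense open $W\subseteq U$, a smooth projective morphism $\pi:Y\to W$ and an integer $i$ such that a twist of $L|_W$ is a constituent of $\mathrm R^i\pi_*\Ql$.
\end{defn}

\begin{rmk}\label{rmk:companions}
We use the following known results.
\begin{enumerate}
\item The statement $(\mathrm G_1)$ holds.
This is the usual geometric form of Lafforgue's theorem: \cite[Ch.~VI]{Laf02} finds $L$ in the cohomology of stacks of shtukas, and alterations replace these by smooth projective families over a dense open subset.
For $d\geq2$, the statement is conjectural; see \cite[\S1]{Dri12}.
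\item On a smooth connected scheme, each irreducible overconvergent $\Qp$-$F$-isocrystal has a twist whose determinant has finite order.
That twist is pure and has an irreducible companion whose determinant has finite order.
See \cite{Abe18} for curves, and \cite{AE19,Ked22} in general.
\item Mixed overconvergent $\Qp$-$F$-isocrystals with the same characteristic polynomials at all closed points have isomorphic semisimplifications.
This is Tsuzuki's \v Cebotarev theorem; see the appendix of \cite{Abe18}.
\end{enumerate}
\end{rmk}

\begin{thm}\label{thm:curves}
If $(\mathrm G_d)$ holds, then $\chi^*_X:\Dc(X,\Erig)\to\Dh(X)$ is an equivalence for each $X\in\QP$ of dimension at most $d$.
In particular, it is an equivalence whenever $\dim X\leq1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:ff}, it suffices to show that each simple module $A\in\Hol(X)$ lies in $\Dg(X)$.
We may assume that $X$ is reduced.
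The categories $\Dg$ are stable under $j_!$ and $i_+$.
By Noetherian induction and the localization triangle, it suffices to find a nonempty open subscheme over which $A$ lies in $\Dg$.
By Theorem~\ref{thm:hol}(6), we may therefore assume that $X$ is smooth and connected, and that $A$ is an overconvergent isocrystal with a structure for the $m$th power of Frobenius.

Choose a finite extension $k'/k$, of degree divisible by $m$, that contains the field of constants of $X$.
Let $U$ be a connected component of $X_{k'}$, and let $g:U\to X$ be the projection.
Since $g$ is finite \'etale and surjective, $A$ is a summand of $g_+g^+A$.
It suffices to treat $g^+A$, which is an $F$-isocrystal for the Frobenius of $k'$.

Extend its coefficients to a finite extension over which its constituents as an $F$-isocrystal are absolutely irreducible.
The functor that forgets the Frobenius structure and restricts the coefficients is exact and is unaffected by twists.
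It sends the extended object to a sum of copies of $g^+A$.
So it suffices to treat the module underlying an absolutely irreducible $F$-isocrystal $\mathscr F$.
We may enlarge the coefficients freely, and by Remark~\ref{rmk:companions}(2) we may assume that $\det\mathscr F$ has finite order.

Let $L$ be the companion of $\mathscr F$, and choose $W$, $\pi$ and $i$ as in $(\mathrm G_d)$.
After shrinking $W$, the cohomology modules of $\pi_+K_Y$ are overconvergent $F$-isocrystals.
By proper base change, one of them, say $\mathscr H$, has as its fibre at each closed point $w$ the $p$-adic cohomology of $Y_w$ in degree $i$.
By purity and the trace formula (\cite[\S4]{AC18}), its characteristic polynomial at $w$ is the factor of weight $i$ in the zeta function of $Y_w$.
Hence $\mathscr H$ and $\mathrm R^i\pi_*\Ql$ are companions.

Let $\mathscr H_1,\dots,\mathscr H_r$ be the constituents of $\mathscr H\otimes\Qp$.
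By Remark~\ref{rmk:companions}(2), they have irreducible companions $L_1,\dots,L_r$.
The $\ell$-adic \v Cebotarev theorem identifies $\bigoplus L_b$ with the semisimplification of $\mathrm R^i\pi_*\Ql$.
So a twist of $L|_W$ is isomorphic to some $L_b$.
By Remark~\ref{rmk:companions}(3), the corresponding twist of $\mathscr F|_W$ is isomorphic to $\mathscr H_b$.

The module underlying $\mathscr F|_W$ is thus a subquotient of a sum of copies of the module underlying $\mathscr H$.
It lies in $\Dg(W)$ by Proposition~\ref{prop:image}.
The last assertion follows from Remark~\ref{rmk:companions}(1).
\end{proof}

\begin{rmk}\label{rmk:fail}
Let $k=\overline{\mathbb F}_p$ and $\cV=W(k)$, and let $X$ be an ordinary elliptic curve.
Since $\pi_1(X)$ has $\mathbb Z_p$ as a quotient, it has uncountably many continuous characters with values in $\mathbb Z_p^\times$.
These correspond to unit-root $F$-isocrystals of rank one (\cite{Cre87}), which are overconvergent because $X$ is proper.

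The underlying isocrystals are pairwise nonisomorphic.
Indeed, if two were isomorphic, their ratio would be a constant unit-root $F$-isocrystal, and such an object is trivial over $\overline{\mathbb F}_p$.
On the other hand, $\Dg(X)$ has countably many generators, so only countably many simple modules occur in it.
Thus $\chi^*_X$ is fully faithful but not essentially surjective.
\end{rmk}

\end{document}
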